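# Cylinders in weighted del Pezzo hypersurfaces of every index

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

Let $f$ be a weighted homogeneous polynomial of degree $d$ in four variables with positive weights $a_0,\dots,a_3$. Put
$$X=\{f=0\}\subset\mathbb A^4,\qquad S=\{f=0\}\subset\mathbb P(a_0,a_1,a_2,a_3),\qquad I=\textstyle\sum a_i-d .$$
The number $I$ is the *index*. An *anticanonical polar cylinder* is an open set $S\setminus\operatorname{Supp}D\cong\mathbb A^1\times Z$, where $D\sim_{\mathbb Q}-K_S$ is effective and $Z$ is an affine curve. Kishimoto, Prokhorov and Zaidenberg [KPZ1] related such cylinders to $\mathbb G_a$-actions on affine cones.

**Previous results.**

- Smooth del Pezzo surfaces of degree at most 3 have no such cylinder [KPZ2, CPW].
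- Kim, Kim and Won [KKW2] settled index $I=1$. Among quasi-smooth well-formed complete intersection surfaces of index one, only intersections of two quadrics in $\mathbb P^4$ have such a cylinder.
- For hypersurfaces with $I\ge2$, non-existence was known when the $\alpha$-invariant is at least 1, and for particular families such as those of [KKW1]. See the survey [DKKW].
- Chitayat and Dubouloz [CD] determined which Pham–Brieskorn threefolds admit $\mathbb G_a$-actions.

We remove the restriction on the index for all hypersurfaces. Our first theorem does not require well-formedness either.

**Theorem A.** *Suppose that the origin is an isolated singular point of $X$. The following are equivalent.*

1. *$X$ admits a non-trivial $\mathbb G_a$-action.*
2. *The quadratic part of $f$ has rank at least two, that is, the singularity is of type $cA$.*
3. *$d=a_i+a_j$ for some $i\ne j$.*

**Theorem B.** *A quasi-smooth well-formed del Pezzo hypersurface $S_d\subset\mathbb P(a_0,a_1,a_2,a_3)$ of any index contains an anticanonical polar cylinder if and only if $d=a_i$ for some $i$, or $d=a_i+a_j$ for some $i\neq j$.*

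The existence statements are elementary and known. The new part is non-existence. It contains the hypersurface case of [KKW2] and the main theorem of [CD]. It also covers the families $t^2+yz^2+g(x,y)$ and $xt^2+yz^2+g(x,y)$ of unbounded index (Classes 4–6 in [JKW]), where the $\alpha$-invariant is less than 1. The proof uses no classification tables and none of the earlier non-existence theorems listed above.

We do not classify complete intersections of codimension two and index $I\ge2$. Section 8 shows that cylinders occur among them in every such index.

**Method.** An action produces a pair that is not log canonical (lc). We show that its threshold is computed by a weighted blow-up along a coordinate axis. Two inequalities then exclude this valuation. One comes from a Newton–Okounkov body. The other develops the idea from [CPW] of omitting a component of a hyperplane section.

Standard facts on locally nilpotent derivations are in [F]. Vanishing, connectedness and inversion of adjunction are in [KM].

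## 2. Weights and intersection numbers

If (2) holds, the graded splitting lemma gives $f=uv+g(x,y)$. Then (3) holds, and $u\partial_x-g_x\partial_v$ is locally nilpotent, so (1) holds.

**From now until the end of Section 7, the quadratic part of $f$ has rank at most one.** We may assume that the weights have greatest common divisor 1. There are two cases.

- *Triple case:* $f$ has no quadratic part.
- *Double case:* in suitable graded coordinates $f=t^2+f_0$, where $f_0$ involves only the other three variables and has no quadratic part.

Since $X$ is not singular along any coordinate axis, we get:

> **(W)** For each variable $x\neq t$ there are $n\ge2$ and a variable $x'\ne t$, possibly $x'=x$, with $d=n\deg x+\deg x'$.

In the triple case such a monomial $x^nx'$ occurs in $f$ in every graded coordinate system.

By (W), all weights other than that of $t$ are less than $d/2$, so (3) fails. Let $b_0\le\dots\le b_3$ be the ordered weights. In the triple case $d\ge 2b_3+b_0$, and in the double case $d\ge2b_2+b_0$. Hence
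$$I\le b_1\ \text{ in the triple case},\qquad I\le d/2\ \text{ in the double case}.\tag{1}$$
It remains to show that $X$ has no non-trivial $\mathbb G_a$-action.

Let $B=\mathbb C[X]$, a normal graded domain, and let $\Pi$ be the product of the four weights. We identify $\mathbb G_m$-invariant divisors on $X$ with divisors on the smooth orbifold surface $\mathcal S=[(X\setminus0)/\mathbb G_m]$, and intersect them there. Put $H=\mathcal O(1)$, so $-K_{\mathcal S}=IH$.

Call a homogeneous polynomial $g$ with $0<\deg g<d$ *split* if
$$f=gg'+h_1\cdots h_n,$$
where the $h_j$ are homogeneous and each ideal $(g,h_j)$ is prime of height two. Every coordinate is split. For split $g$ we write
$$C_j=\{g=h_j=0\},\qquad c_j=\deg h_j,\qquad e=d-\deg g .$$

**Lemma 1.** *The $C_j$ are distinct and $\operatorname{div}g=\sum C_j$. Moreover,*
$$H\cdot C_j=\frac{c_j\deg g}{\Pi},\qquad C_i\cdot C_j=c_i\,H\cdot C_j\quad(i\ne j),\qquad C_j^2=(c_j-e)\,H\cdot C_j .$$

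*Proof.* For $i\neq j$, a common zero of $g,g',h_i,h_j$ is singular on $X$, so it is the origin. Hence $C_i\ne C_j$, and $\operatorname{div}h_i=C_i$ near $C_j\setminus0$. This gives the second formula. The first is Bézout's theorem. The third follows from $\sum C_i\sim(\deg g)H$. ∎

## 3. From an action to a log canonical centre

Suppose that $X$ has a non-trivial $\mathbb G_a$-action. The top homogeneous component of its derivation is a homogeneous locally nilpotent derivation $\partial\ne0$. The kernel $B^\partial$ is graded, factorially closed and of transcendence degree two. It is finitely generated by Zariski's finiteness theorem. We write $A_X$ for log discrepancy.

**Lemma 2.** *There are $\rho>0$ and a $\mathbb G_m$-invariant divisorial valuation $v$, whose centre on $X$ is not the origin, such that*
$$v(g)=\rho\deg g-\deg_\partial g\quad\text{for homogeneous } g\in B,\qquad A_X(v)=\rho I-1 .$$

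*Proof.* Write $\operatorname{Frac}B^\partial=L(\eta)$, where $L$ is the subfield of degree zero and $\eta$ is homogeneous of positive degree. Then $\operatorname{Frac}B=L(\eta,\tau)$ with $\tau$ homogeneous and $\partial\tau=1$. The function $\deg_\partial$ is the degree in $\tau$.

Let $\rho$ be the maximum of $\deg_\partial x/\deg x$ over the four variables. Let $v$ be trivial on $L$ and monomial in $\eta,\tau$, with $v(\eta)=\rho\deg\eta$ and $v(\tau)=\rho\deg\tau-1$. The first formula follows. Thus $v$ is non-negative on all four variables and zero on one of them.

The residue 3-form generating $\omega_X$ has degree $I$. It is $\mathbb G_a$-invariant because $B^*=\mathbb C^*$. So it equals $\varphi\,dz\wedge\frac{d\eta}{\eta}\wedge d\tau$, with $z\in L$ and with $\varphi\in L(\eta)$ homogeneous of degree $I-\deg\tau$. Therefore $A_X(v)=v(\varphi\tau)=\rho I-1$. ∎

Since $X\setminus 0$ is smooth, $A_X(v)>0$. So $I>0$, and $X$ is klt.

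Choose $N>I$ such that $V=(B^\partial)_N$ has the same zero set as $B^\partial_+$. For general $G\in V$ put
$$D=\frac IN\operatorname{div}G,\qquad \gamma=\operatorname{lct}(X,D).$$
Lemma 2 gives $v(D)=A_X(v)+1$, so $\gamma<1$.

The origin is not an lc centre of $(X,\gamma D)$. Indeed, the orbifold blow-up given by the grading is a line bundle over $\mathcal S$, and its zero section has log discrepancy $(1-\gamma)I>0$.

The moving part of $D$ has coefficient less than one. Thus $\gamma$ and the lc places of $(X,\gamma D)$ do not depend on the general $G$. We may therefore choose $G$ after any $g$ to which the next lemma is applied.

**Lemma 3.** *Let $g\in B$ be non-zero and homogeneous of positive degree. Then some component of $\operatorname{div}g$ is not in the base locus of $V$.*

*If $g$ is split, write $D=\sum\theta_jC_j+\Omega$ with no $C_j$ in $\operatorname{Supp}\Omega$. Then*
$$\sigma:=I-\sum\theta_jc_j\ge0,\qquad \Omega\cdot C_j=(\sigma+e\theta_j)\,H\cdot C_j.\tag{2}$$

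*Proof.* If the first claim fails, $g$ divides a power of each element of $V$. Then $g\in B^\partial$ and $B^\partial_+=\sqrt{gB^\partial}$, which is impossible in dimension two.

The formula in (2) follows from Lemma 1. Some $\theta_j$ is zero, and for that $j$ the formula gives $\sigma\ge0$. ∎

**Lemma 4.** *In the double case all coefficients of $D$ are at most $1$. In both cases a minimal lc centre of $(X,\gamma D)$ is a smooth $\mathbb G_m$-invariant curve $\ell$.*

*Proof.* Minimal lc centres are invariant, and they are normal by [Ka]. So we must exclude a minimal lc centre that is a surface. Such a surface has coefficient $1/\gamma>1$ in $D$.

*Double case.* Let $\iota$ be the involution $t\mapsto-t$. Let $C$ be a fixed component of $V$, with coefficient $\theta$ in $D$. The union $C\cup\iota C$ supports a principal divisor, so $\iota C\not\subset\operatorname{Supp}D$ by Lemma 3. Since $\iota$ is the identity modulo $t$, we have $C\cdot\iota C\ge C\cdot\operatorname{div}t$. Hence
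$$I\,H\cdot C=D\cdot\iota C\ge\theta\,\tfrac d2\,H\cdot C,$$
and $\theta\le1$ by (1).

*Triple case.* Let $\Gamma$ run over the exceptional prime divisors of the normalized blow-up of the maximal ideal $\mathfrak m$ of the origin. Adjunction gives
$$A_X(\Gamma)\le1+(3-\operatorname{mult}_0f)\operatorname{ord}_\Gamma\mathfrak m.$$
So $\operatorname{mult}_0f=3$ and $\operatorname{ord}_\Gamma(\gamma D)\le1\le\operatorname{ord}_\Gamma\mathfrak m$.

By the projection formula, the multiplicity at $0$ of a Cartier divisor is a fixed positive combination of its orders along the $\Gamma$. Comparing with a general hyperplane section gives $\operatorname{mult}_0(\gamma D)\le3$.

Suppose that a surface $C$ is a minimal lc centre. Since $D$ also has moving components, $\operatorname{mult}_0C\le2$. As $C$ is normal, it is Cohen–Macaulay, so its embedding dimension is at most three. Thus $C=\{x=h=0\}$ for some graded coordinate $x$ and some irreducible $h$ in the other variables.

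By (2) and (1), $\deg h<I\le b_1$. So $h$ is the variable of least weight. Exchanging the roles of $x$ and $h$ gives $\deg x<I$ as well, contrary to (1). ∎

After a graded change of coordinates, $\ell$ is a coordinate axis. **We rename the variables $y,x_0,x_1,x_2$, with weights $r,a_0,a_1,a_2$, so that $\ell$ is the $y$-axis.**

The part of $f$ that is linear in $x_0,x_1,x_2$ is non-zero. It is a power of $y$ times a coordinate, which we take as $x_0$. Then
$$f=x_0(y^m+g_1)+F(y,x_1,x_2),\qquad g_1\in(x_0,x_1,x_2),\quad 0\neq F\in(x_1,x_2)^2 .$$
The rank assumption gives $m\ge2$. With $s=(m-1)r$ we have
$$d=a_0+mr,\qquad I=a_1+a_2-s,\qquad mr\le2s .$$

**Lemma 5.** *In the double case, no prime divides $r$ and two of $a_0,a_1,a_2$.*

*Proof.* Suppose that a prime $n$ does. Let $x$ be the remaining variable, and put $Z=X\cap\{x=0\}\supset\ell$. Then $n\mid d$, and $f$ is a polynomial in $x^n$ and the other variables. So $Z$ is a normal surface with an isolated singularity.

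By the rank assumption this singularity is not a cyclic quotient. A normal affine surface with a non-trivial $\mathbb G_a$-action has only cyclic quotient singularities [M], so $Z$ has no such action.

If $x\mid\partial x$, then $\partial x=0$. Dividing $\partial$ by a power of $x$ would then give a non-trivial action on $Z$. Hence $x\nmid\partial x$, which forces $n\nmid\deg\partial$.

The subgroup of order $n$ in $\mathbb G_m$ has fixed locus $Z$, and it normalizes $\mathbb G_a$ through a faithful character. A general $\mathbb G_a$-orbit meets $Z$ transversally. This subgroup rotates the orbit, so there is only one intersection point. Thus $\deg_\partial x=1$. (Compare [FM].)

By Lemma 4, the non-klt locus of $(\mathcal S,(1-\epsilon)D)$ is finite. By the connectedness theorem it is a single point. So the centre of $v$ is $\ell$.

Put $J=I-\deg x$. Lemma 2 gives $A_X(v)-v(x)=\rho J$. This is positive because $X$ and $Z$ are smooth along $\ell\setminus0$. So $J>0$, and $Z$ is a Du Val singularity $\mathbb C^2/\Lambda$ with $\Lambda$ non-abelian. The linear forms on $\mathbb C^2$ have degree $J/2$.

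Let $0\ne G'\in V$. Then $G'|_Z\ne0$, because $x\notin B^\partial$. The pair $(X,Z+\frac JN\operatorname{div}G')$ has log discrepancy zero at $v$. By inversion of adjunction, $\operatorname{ord}_\ell(G'|_Z)\ge N/J$.

On $\mathbb C^2$, the function $G'$ is a binary form of degree $2N/J$, and at least two lines lie over $\ell$. Hence $G'|_Z$ vanishes only on $\ell$. This cannot hold for all non-zero $G'\in V$, since $\dim V\ge2$. ∎

## 4. The valuation

By tie-breaking, $(X,\gamma D)$ has an invariant lc place $E$ with centre $\ell$ that is the only lc place of some lc pair $(X,\Theta)$. To obtain $\Theta$, add to $(1-\epsilon)\gamma D$ a suitable multiple of general elements of the ideal of $\ell$, and perturb on an equivariant log resolution. By connectedness, the fibres of $E\to\ell$ are connected.

Let $U=X\cap\{y=1\}$ and $p=U\cap\ell$. Then $x_1,x_2$ are local coordinates on $U$ at $p$. The fibre of $E$ over $p$ is an lc place of $(U,\gamma D|_U)$. It is invariant under the stabilizer of $p$, which has order $r$.

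Kawakita [Kk] proved that every divisor computing the minimal log discrepancy of an lc pair at a smooth surface point is obtained by a weighted blow-up. So this place gives a valuation $w$ that is monomial in some local coordinates. Scale its weights $\alpha\le\beta$ so that
$$\alpha+\beta=I,\qquad\text{and hence}\qquad w(D)=I/\gamma>I.$$
For homogeneous $g$ we write $w(g)=w(g|_U)$.

Label $x_1,x_2$ so that $w(x_1)=\alpha$, choosing $a_1\le a_2$ if both have value $\alpha$. There is a unique polynomial $\phi$ of degree less than $\beta/\alpha$ such that $w$ is monomial in $x_1$ and $x_2-\phi(x_1)$. By uniqueness, $x_2-\phi(x_1)$ is semi-invariant. Homogenizing, we obtain
$$\xi_1=x_1,\qquad \xi_2=x_2-\sum_n\phi_nx_1^ny^{(a_2-na_1)/r},\qquad w(\xi_1)=\alpha,\quad w(\xi_2)=\beta .$$
Absorb into $x_2$ all terms with a non-negative exponent of $y$. By our labelling, this includes any term with $n=1$.

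Every homogeneous $g\in B$ expands as a power series in $\xi_1,\xi_2$ over $\mathbb C[y^{\pm1}]$. Let $\bar g$ be its initial form for $w$, written up to a non-zero constant. Call $\bar g$ *pure* if it is a monomial in $\xi_1$ and $y^{\pm1}$. There are two possibilities.

- *Monomial case:* $\xi_2=x_2$. Here we may interchange the labels $1$ and $2$, dropping the convention $\alpha\le\beta$.
- *Non-monomial case:* $\bar x_2=\xi_1^k/y^{l'}$ with $k\ge2$, $l'\ge1$ and $k\alpha<\beta$. Thus $ka_1=a_2+l'r$.

We make two more normalizations.

First, write $F=y^mP+F_0$ with $\deg_yF_0<m$. If $P\neq 0$, replacing $x_0$ by $x_0+P$ lowers $\deg_yF$. So we may assume
$$\deg_yF<m.\tag{3}$$
The same bound then holds for the expansion of $F$ in $\xi_1,\xi_2$. We have $\bar x_0=\bar F/y^m$. **When $\bar F$ is pure, we write**
$$\bar x_0=\xi_1^i/y^l,\qquad i\ge2,\quad l\ge1,\quad ia_1=a_0+lr .$$

Second, suppose that we are in the non-monomial case, $\bar F$ is pure, $l=1$ and $k\ge il'$. Subtracting a multiple of $x_0^{l'}x_1^{k-il'}$ from $x_2$ raises $w(x_2)$ and leaves $F$ unchanged. This can happen only finitely often. So we may assume:
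$$\text{in the non-monomial case, if $\bar F$ is pure and $l=1$, then } k<il'.\tag{4}$$

The next lemma is a special case of the normality of the graded ring of a Kollár component. We prove it directly.

**Lemma 6.** *We have $l<i$ and $l'<k$ whenever these numbers are defined.*

*Proof.* Otherwise there are $g\in B$ and $n\ge 1$ with $\bar g=\varphi^n$, where $\varphi=x_1/y$. On a log resolution $\pi:X'\to X$ write
$$K_{X'}+E+\Theta'=\pi^*(K_X+\Theta),\qquad \tfrac1n\pi^*\operatorname{div}g=jE+R,\qquad j=\operatorname{ord}_E\varphi .$$
The coefficients of $\Theta'$ are less than 1.

Put $M=jE+\lfloor\Theta'+R\rfloor$. Then $-M-E\equiv_\pi K_{X'}+\{\Theta'+R\}$. By Kawamata–Viehweg vanishing, the map $H^0(X',-M)\to H^0(E,-M|_E)$ is surjective.

The function $\varphi$ defines a rational section of $\mathcal O(-jE)|_E$ with divisor $R|_E$, which is therefore integral. As a section of $\mathcal O(-M)|_E$ it has divisor $-\lfloor\Theta'\rfloor|_E\ge0$. So it lifts to a function $h$ with $\operatorname{div}h\ge M$. The negative part of $M$ is exceptional, so $h\in B$.

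The component of $h$ of degree $a_1-r$ has initial form $\xi_1/y$. But a polynomial of this degree does not involve $x_1$, and the expansions of $x_0$ and $x_2$ have no linear term in $\xi_1$. This is a contradiction. ∎

## 5. Two inequalities

**Lemma 7.** *Let $g_1,g_2\in B$ be homogeneous of positive degree. Suppose that $\bar g_1=\xi_1^{n_1}$ and $\bar g_2=\xi_2^{n_2}$ up to powers of $y$, with $n_1,n_2\ge0$. Then*
$$\frac{n_1}{\deg g_1}+\frac{n_2}{\deg g_2}<\frac{Id}{a_0a_1a_2}.$$

*Proof.* Call the two summands $P$ and $Q$. Refine $w$ to a monomial order on $\xi_1,\xi_2$ in either of the two possible ways. Let $\mathbf v(g)\in\mathbb N^2$ be the initial exponent of $g$. Let $\Delta$ be the closed convex hull of the points $\mathbf v(g)/\deg g$, for homogeneous $g\in B$.

The vectors $(\deg g,\mathbf v(g))$ generate the lattice
$$\{(n,u_1,u_2):n\equiv a_1u_1+a_2u_2 \bmod r\}.$$
Its degree-zero part has index $r$ in $\mathbb Z^2$, because a common divisor of $r,a_1,a_2$ divides $d=\deg F$ and hence $a_0$. By the volume theorem for Newton–Okounkov bodies [KK], $\dim B_n\sim\operatorname{area}(\Delta)\,n^2/r$. Therefore
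$$2\operatorname{area}(\Delta)=\frac d{a_0a_1a_2}.$$

The body $\Delta$ contains $(0,0)$, $(P,0)$, $(0,Q)$ and $(u_1,u_2)=\mathbf v(G)/N$. Hence $2\operatorname{area}(\Delta)\ge Pu_2+Qu_1$.

Since $(U,\gamma D|_U)$ is lc, the point $\frac N{\gamma I}(1,1)$ lies in the Newton polygon of $G$. Since $w$ is an lc place, it lies on the face defined by $w$. The endpoints of this face are the two values of $\mathbf v(G)$. So for one of the two orders, $Pu_2+Qu_1\ge(P+Q)/(\gamma I)$. Finally, $\gamma<1$. ∎

Applying Lemma 7 to the variables gives:
$$\begin{aligned}
&\text{(A1) monomial case:} && Id>a_0(a_1+a_2);\\
&\text{(A2) non-monomial case:} && Id>ka_0a_1=a_0(a_2+l'r);\\
&\text{(A3) $\bar F$ pure:} && Id>ia_1a_2=a_2(a_0+lr);\\
&\text{(A4) $\bar F$ pure, monomial case:} && mI>(m-1)a_0+la_2 .
\end{aligned}$$
If $a_2\ge I$, then (A2) and (A3) imply, respectively,
$$mI>l'a_0\qquad\text{and}\qquad l<m.\tag{5}$$

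For split $g$, put
$$w_j=w(C_j),\qquad q=\frac{\alpha\beta\deg g}{a_0a_1a_2}.$$

**Lemma 8.** *There are no numbers $0\le\zeta_j\le1-w_j/c_j$ such that*
$$\Phi:=\sum\zeta_jw_j\ \ge\ q\max\Big(e,\ \sum\zeta_jc_j\Big).$$
*If $\operatorname{div}g$ is irreducible, then $w(g)<qd$.*

*Proof.* On $U$ we have $(\Omega\cdot C_j)_p\ge w(\Omega)w_j/(\alpha\beta)$. The point $p$ counts with weight $1/r$ on $\mathcal S$. So (2) gives
$$w(\Omega)\,w_j\le qc_j(\sigma+e\theta_j).$$
If $\operatorname{div}g$ is irreducible, then $\Omega=D$ and $\sigma=I$. The last assertion follows from $w(D)>I$.

Suppose that the $\zeta_j$ exist. Multiplying by $\zeta_j$ and summing gives
$$w(\Omega)\Phi\le q\sigma\sum\zeta_jc_j+qe\sum\theta_j(c_j-w_j)\le\Phi\Big(I-\sum\theta_jw_j\Big).$$
Hence $w(D)\le I$, a contradiction. ∎

We call $\zeta_j=1-w_j/c_j$ the *standard choice*. To estimate it, let $\mu_j=\operatorname{mult}_pC_j$. If $\mu_j>0$, then $u=w_j/\mu_j$ lies between $\alpha$ and $\beta$, so $u^2\le Iu-\alpha\beta$. Consequently, if $a\ge I$ and $c_j\ge\mu_ja$, then $w_j\le c_j$ and
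$$w_j\Big(1-\frac{w_j}{c_j}\Big)\ge\frac{\mu_j\alpha\beta+(a-I)w_j}{a}.\tag{6}$$

For $g=x_0$ we have $e=mr$, and the $h_j$ are the irreducible factors of $F$. Put
$$W=w(F),\qquad \mu=\operatorname{mult}_pF\ge2.$$
The standard choice has $\sum\zeta_jc_j=d-W$. If $h_j\ne x_1$, restricting $h_j$ to $x_1=0$ shows that $c_j\ge\mu_ja_2$. So if $x_1\nmid F$ and $a_2\ge I$, the standard choice gives
$$\frac\Phi q\ge\mu a_1+(a_2-I)\frac{Wa_1}{\alpha\beta}.\tag{7}$$

**Lemma 9.** *Let $g$ be split, and put $a=a_0a_1/\deg g$ and $s'=a+a_2-I$. Assume that $\alpha\le a\le I\le a_2$ and $e\le2s'$.*

*Let $T$ be either one component of $\operatorname{div}g$ with $c_j=2a_2$, or the sum of two components through $p$ with $c_j=a_2$. Assume that $\operatorname{mult}_pT=2$, and that $w_j\le c_j$ for all other components. Then neither of the following holds.*

*(i) $w(T)\ge2\alpha\beta/a$, and the components of $T$ have equal values.*

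*(ii) The initial form of an equation of $T$ at $p$ contains $\xi_2^2$, or contains $\xi_1^n\xi_2$ with $n\ge1$ and $na\ge I-a$.*

*Proof.* Here $q=\alpha\beta/(aa_2)$. Write $\alpha=(1-\varepsilon)a$, so that $\beta=I-a+\varepsilon a$.

In case (ii) we have $w(T)=\beta+u$, with $u=\beta$ or $u=n\alpha$. In the second case $\beta\le(1+\varepsilon)na$. So in both cases
$$u\ge\frac{1-\varepsilon}{1+\varepsilon}\,\beta,\qquad w(T)\ge\frac{2\beta}{1+\varepsilon}\ge\frac{2\alpha\beta}a .$$

Assume (i) or (ii). Make the standard choice on $T$, and put $\zeta_j=0$ on the other components. By (6),
$$\Phi\ge\frac{2\alpha\beta+(s'-a)\,w(T)}{a_2}\ge2s'q,\qquad \sum\zeta_jc_j=2a_2-w(T).$$
If the components of $T$ have equal values, then $\Phi/\sum\zeta_jc_j=w(T)/(2a_2)\ge q$, contrary to Lemma 8. Lemma 8 is also contradicted if $2a_2-w(T)\le2s'$.

There remains case (ii) with $T$ reducible and $2a_2-w(T)>2s'$. The two components are smooth at $p$ and have values $\beta$ and $u$. Take
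$$\zeta_1=\frac{s'-\varepsilon a}{a_2}=1-\frac\beta{a_2},\qquad \zeta_2=\frac{s'+\varepsilon a}{a_2}<1-\frac u{a_2}.$$
Then $\sum\zeta_jc_j=2s'$. Since $a\le s'$,
$$a_2\Phi\ge\frac{2\beta(s'-\varepsilon^2a)}{1+\varepsilon}\ge2s'(1-\varepsilon)\beta=2s'qa_2 .$$
This again contradicts Lemma 8. ∎

## 6. The case $a_1,a_2\ge I$

Here $s\ge\max(a_1,a_2)$ and $Is\le a_1a_2$.

**Suppose that $W\ge I$.** Take $g=x_0$ and the standard choice. By (6) with $a=I$,
$$\Phi/q\ge\mu a_1a_2/I\ge\mu s\ge mr.$$
By Lemma 8, it suffices to show that $\Phi/q\ge d-I$. This step does not use which variable has value $\alpha$, so we may assume $a_1\le a_2$. We bound $d$ using (3) and a monomial of $F$ of order $\mu$ at $p$.

If $x_1\mid F$, then $d\le a_1+(\mu-1)a_2+s$. So $d-I\le(\mu-2)a_2+2s\le\mu s$, as required.

If $x_1\nmid F$, then $d\le\mu a_2+s$. Also $Wa_1/(\alpha\beta)\ge W/\alpha+W/\beta\ge\mu+1$. So (7) gives
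$$\Phi/q\ge\mu a_1+(\mu+1)(a_2-I)\ge\mu a_2+s-I\ge d-I .$$

**Suppose that $W<I$.** With the labelling $\alpha\le\beta$, the form $\bar F$ is pure. By (5), $l\le m-1$.

In the monomial case, $a_0\ge2a_1-lr$ gives
$$(m-1)a_0+la_2\ge2(m-1)a_1-l(a_1-I)\ge(m-1)(a_1+I)\ge mI,$$
contrary to (A4).

In the non-monomial case, put $\nu=m/(m-1)$. Then $Id\le a_0a_1+\nu a_1a_2$. So (A2) and (A3) give
$$(k-1)a_0<\nu a_2,\qquad (i-\nu)a_2<a_0,\qquad\text{and hence}\qquad(k-1)(i-\nu)<\nu.\tag{8}$$

If $i\ge3$, then (8) forces $m=2$, $i=3$ and $k=2$. So $l=l'=1$ and $a_0=a_1+a_2\ge2I$, contrary to (5).

If $i=2$, then $l=1$ and $l'<k<2l'$, by Lemma 6 and (4). So $k\ge3$ and
$$l'a_0=(2l'-k)a_1+a_2\ge a_1+a_2\ge2I.$$
By (5), $m\ge3$. Now (8) forces $m=k=3$, so $l'=2$. The first inequality of (8) then gives $a_2>2a_1$. But $3a_1=a_2+s\ge2a_2$, a contradiction.

## 7. The case $\min(a_1,a_2)<I$

Now $\max(a_1,a_2)>s\ge r$. In the monomial case, relabel so that $a_1\le a_2$. In the non-monomial case $a_1<a_2$ holds automatically: otherwise $a_1>r$, and Lemma 6 gives $a_2=ka_1-l'r>a_1$. In both cases $w(x_1)=\alpha$. Put
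$$\delta=I-a_1=a_2-s>0 .$$
Both $a_0$ and $a_2$ are at most $d/2$, and one of these inequalities is strict. So $a_2<mr$. Thus $0<\delta<r$, and $r\nmid a_2$.

**Lemma 10.** *If $d=2a_2$ or $d\ge2a_2+a_1$, then $\alpha<a_1$.*

*Proof.* Suppose not, so that $\beta\le\delta$. Take $g=x_1$, with $q=\alpha\beta/(a_0a_2)$ and $e=d-a_1$. From $d\ge2a_2$ and $mr\le2s$ we get $\delta d\le a_0a_2$. Hence $\alpha\ge qd$, and $\operatorname{div}x_1$ is reducible by Lemma 8.

If $d=2a_2$, the two factors of $f|_{x_1=0}$ have degree $a_2$. Both vanish at $p$, because $r\nmid a_2$. This is impossible, since $\operatorname{div}x_1$ is smooth at $p$.

So $d\ge 2a_2+a_1$, which gives $a_0-a_1\ge2\delta$. Let $C_1$ be the component through $p$. Its polynomial $h_1$ involves $x_0$, so $c_1\ge a_0$. Put $\zeta_1=\beta e/(a_0a_2)$, and $\zeta_j=0$ for $j\ne1$. Then $\Phi=qe$ and $\Phi\ge q\zeta_1c_1$.

It remains to check that $\zeta_1\le1-\alpha/a_0$, that is, $\beta(e-a_2)\le a_2(a_0-I)$. It suffices to check this for $\beta=\delta$. There it reads $\delta mr\le s(a_0-a_1)$, which is true. This contradicts Lemma 8. ∎

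**Lemma 11.** *Suppose that $a_2\ge I$. Suppose that $F=F'$ or $F=x_1F'$, where $F'$ contains the monomial $x_2^2$. Then $\bar F$ is pure.*

*Proof.* By Lemma 10, $\alpha<a_1$. By (3) and $a_2>s$, the polynomial $F'$ has multiplicity two at $p$. It is irreducible, or a product of two factors of degree $a_2$ that vanish at $p$. So Lemma 9 applies with $g=x_0$, $a=a_1$ and $T=\{x_0=F'=0\}$.

We have $w(F')\le2\beta$. If $\overline{F'}$ is not pure, it therefore contains $\xi_2^2$ or some $\xi_1^n\xi_2y^j$ with $j<m$. In the second case $na_1=a_2-jr\ge\delta$. Both cases contradict Lemma 9(ii). ∎

In the double case the weight $d/2$ is $a_0$ or $a_2$. So three cases remain.

### 7.1. The triple case

By (1), the weights $r,a_0,a_2$ are at least $I$, and $I>a_1$. So (A1) or (A2) gives $Id>a_0(a_1+a_2)$, that is, $(m-1)a_0<mI$.

By (W), $d\ge2a_2+a_1$, that is, $a_0\ge I+\delta+(m-2)r$. Therefore
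$$m=2,\qquad I<a_0<2I,\qquad d<2a_1+2a_2 .$$

The form $\bar F$ is not pure. In the monomial case this follows from (A4). In the non-monomial case, purity and (5) would give $l=l'=1$. Then $k<i$ by (4), so $a_0\ge a_1+a_2=I+r\ge2I$, which is false.

By (W) and the bound on $d$, the polynomial $F$ contains a monomial $x_2^2x'$ with $x'\in\{x_1,y,x_2\}$ and $\deg x'<2a_1$.

If $x'=x_1$, then no monomial $x_2^b$ or $x_2^by$ has degree $d$. So $x_1\mid F$, and Lemma 11 gives a contradiction.

Thus $x'\in\{y,x_2\}$ and $a_0=\deg x'+2\delta\ge r+2\delta$. Now (W) for $x_0$ forces $2r=a_0+a_1$. Put
$$u=r-a_1=a_0-r=a_2-I.$$
Then $2\delta\le u<a_1$. Hence $a_1a_2\ge a_1(a_1+3\delta)\ge I^2$.

We claim that $W\ge\beta+\alpha a_2/a_1$. By (3), every monomial $\xi_1^n\xi_2^by^j$ of $\bar F$ has $na_1\ge(2-b)a_2$. This proves the claim if $b=1$ occurs. Otherwise some $b\ge2$ occurs, so $W\ge2\beta$, and there are three possibilities.

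- In the non-monomial case, $\beta>k\alpha>\alpha a_2/a_1$, and the claim follows.
- If $b=0$ also occurs, then $W\ge2\alpha a_2/a_1$, and the claim follows by averaging.
- Otherwise we are in the monomial case and $\bar F=x_2^2x'$. Then (A4) with the labels interchanged gives $2I>a_0+a_1=2r$, which is false.

The claim gives $W\ge I$ and
$$\frac{Wa_1}{\alpha\beta}\ge\frac{a_1}\alpha+\frac{a_2}\beta\ge\frac{4\sqrt{a_1a_2}}I\ge4 .$$
By (7), $\Phi/q\ge2a_1+4u=2r+2u$. This exceeds both $mr=2r$ and $d-I=2r+2u-\delta$, contrary to Lemma 8.

### 7.2. The double case with $a_0=d/2$

Here $a_0=mr$. By Lemma 5, $r$ is coprime to $a_1$ and to $a_2$, and hence to $\delta$. Inequalities (A1) and (A2) become
$$I>s\ \text{ (monomial case)},\qquad 2I>ka_1\ge a_2+r\ \text{ (non-monomial case)}.\tag{9}$$

By (W), $2mr=na_2+a'$ with $a'\in\{r,a_1,a_2\}$. If $n\ge3$, then $m=2$ and $a'=a_1\le r-3\delta$. This gives $I<r$, contrary to (9). So $n=2$ and $a'=2r-2\delta$.

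**Suppose that $a'=r$.** Then $r=2$ and $\delta=1$, and $a_1$ and $a_2=2m-1$ are odd.

In the non-monomial case $k$ is odd. Then $2a_1+2>ka_1$ forces $ka_1=3<a_2+2$, contrary to (9).

In the monomial case (9) gives $a_1=a_2$. By degrees and (3), $F=yQ(x_1,x_2)$ with $Q$ quadratic, and $\partial f/\partial x_0$ vanishes on $\{x_0=y=0\}$. So $X$ is singular along $\{x_0=y=Q=0\}$, a contradiction.

**Suppose that $a'=a_2$.** Then $m=2$, $r=3$ and $a_2=4$. By (9) and coprimality, $a_1=4$. So $I=5$, we are in the monomial case, and $F$ is a product of three distinct linear forms in $x_1,x_2$.

By Lemma 10 for both labellings, we may assume $1<\alpha\le\beta<4$. Take $g=x_0$, so $q=\alpha\beta/16$ and $e=6$. Two components have value $\alpha$, and the third has value $\alpha$ or $\beta$. All satisfy $w_j/c_j\ge q$. The standard choice gives
$$\Phi\ge\frac{2\alpha(4-\alpha)+\beta(4-\beta)}4=6q+\frac{(\alpha-1)(2\beta-\alpha)}8\ge qe,$$
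contrary to Lemma 8.

**Suppose that $a'=a_1<a_2$.** Then $a_1$ is even, $a_1<2r$, and $r\ge3$ is odd.

We have $a_1\le s$. This is clear for $m\ge3$. For $m=2$ and $a_1>r$ we would have $2a_1+a_2<d<3a_1+r$, contrary to (W). Hence $a_2\ge I$.

Smoothness along the $x_2$-axis forces $x_2^2x_1$ to occur in $F$. A monomial $x_2^by^j$ of degree $d$ has $r\mid b$ and $b\le2$, so it is $y^{2m}$. Thus $x_1\mid F$, and $\bar F$ is pure by Lemma 11.

Since $a_0>a_2\ge I$, inequality (A4) excludes the monomial case. In the non-monomial case, (9) gives $3a_1>2s$, so $m\le3$. From $ia_1=(m+l)r$ we get $a_1\mid m+l$, and $l<m$ by (5). As $a_1$ is even, this forces $m=3$, $l=1$ and $a_1\le4$. But $3a_1>4r\ge12$, a contradiction.

### 7.3. The double case with $a_2=d/2$

Here $a_0=2\delta+(m-2)r$, and $a_2\ge I$ by (1). By Lemma 11, $\bar F$ is pure. Inequality (A3) reads $ia_1<2I$, which gives
$$(i-2)a_1<2\delta,\qquad (m-2+l)r<2a_1.\tag{10}$$
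By Lemma 5, $\gcd(r,\delta)=1$, and $r,a_0,a_1$ are not all even. We first determine the weights.

*Let $m=2$.* By (W) for $x_0$, we have $2r=2(n-1)\delta+a'$ with $a'\in\{r,a_0,a_1\}$.

Suppose that $a'=a_1$. Then $a_1$ is even and $r$ is odd, so $ia_1=2\delta+lr$ shows that $l$ is even. By Lemma 6, $i\ge3$, and (10) gives $r<a_1<2\delta$. This contradicts $a_1+2\delta\le2r$.

So $a'\in\{r,a_0\}$. Then $\delta\mid r$, so $\delta=1$. Now (10) and Lemma 6 give $i=2$ and $l=1$. Hence $a_0=2$ and $r=2a_1-2$.

*Let $m\ge3$.* Then $a_0>r$, and $a_1>r$ by (10). By (W), $d\ge2a_0+r$, so $2\delta\le r$. Hence $i=2$ and $l=1$. It follows that
$$2a_1=s+2\delta,\qquad d=2a_1+s,\qquad r<a_1<a_0,\qquad s/2<a_1<s.$$
Now (W) for $x_1$ gives $s=a_0$ or $s=a_1+r$. In both cases $r\mid2\delta$. Thus $r=2$, $\delta=1$, $a_1=m$ and $a_0=2m-2$.

In all cases, therefore, $\kappa=a_1\ge3$ is odd, and
$$\{a_0,r\}=\{2,\,2\kappa-2\},\qquad a_2=2\kappa-1,\qquad I=\kappa+1,\qquad \bar x_0=\xi_1^2/y .$$
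If $\alpha\ge1$, then $\beta\le a_1$ and $W=2\alpha\ge2\alpha\beta/a_1$. This contradicts Lemma 9(i) for $g=x_0$. So $\alpha<1$.

Let $u\in\{x_0,y\}$ be the variable of weight 2. The space $B_{2\kappa}$ has basis $x_1^2,\ x_0y,\ u^\kappa$. Suppose that one of its elements has a pure initial form with $\xi_1$-exponent $n$. Then $n\equiv2\pmod r$, and $n<4(\kappa+1)/a_0$ by Lemma 7. So $n\in\{2,2\kappa\}$ if $a_0=2$, and $n\in\{0,2\}$ if $r=2$. Since $\dim B_{2\kappa}=3$, some $z\in B_{2\kappa}$ has an initial form that is not pure.

The three basis elements have pure initial forms, and $w(u^\kappa)\neq 2\alpha$. So $z$ involves both $x_1^2$ and $x_0y$, and $z(p)=0$. Hence $z$ has multiplicity two at $p$, and its expansion contains $\xi_2^2$. Up to a power of $y$, the form $\bar z$ therefore contains $\xi_2^2$ or some $\xi_1^n\xi_2$. In the second case, comparing degrees gives $n\kappa\equiv1\pmod r$. For $r=2\kappa-2$ this implies $n\ge\kappa$.

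The ring $\mathbb C[y,x_0,x_1]/(z)$ is that of a quadric cone, so it is normal. Write $f=t^2+f_0(y,x_0,x_1)$. Either $(z,f)$ is prime, or $f\equiv(t-P)(t+P)\pmod z$ for a homogeneous polynomial $P$. So $z$ is split. In the second case both components pass through $p$, because $r\nmid a_2$.

Apply Lemma 9 with $g=z$ and $T=\operatorname{div}z$. Here $a=a_0/2\in\{1,\kappa-1\}$, so $\alpha\le a\le I\le a_2$. Also
$$e=2\kappa-2\le2(a+\kappa-2)=2s'.$$
If $a=1$, then $na\ge\kappa=I-a$. If $a=\kappa-1$, then $na\ge2=I-a$. So condition (ii) holds, a contradiction.

All cases are excluded, and Theorem A is proved. ∎

## 8. Cylinders

**Proof of Theorem B.** By quasi-smoothness, $d=a_i$ for some $i$ exactly when $f$ has a linear term. In that case $B=\mathbb C[u,x,y]$. Otherwise, if $d=a_i+a_j$, Theorem A and the splitting lemma give $f=uv+g(x,y)$.

In both cases $B_{ux}=\mathbb C[u^{\pm1},x^{\pm1},y]$. Its degree-zero part is the coordinate ring of $\mathbb G_m\times\mathbb A^1$. So $\{ux\ne0\}\subset S$ is an anticanonical polar cylinder.

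Conversely, let $\mathbb A^1\times Z\subset S$ be an anticanonical polar cylinder. Since $-K_S=\mathcal O_S(I)$, it has the form $\{g\ne0\}$ for some homogeneous $g\in B$. It is normal, hence smooth. By well-formedness, $\operatorname{Spec}B_g$ is a $\mathbb G_m$-torsor over it.

This torsor is pulled back from $Z$. So $B_g$ has a non-zero locally nilpotent derivation $\partial$, which kills the unit $g$. For $n\gg0$, the derivation $g^n\partial$ preserves $B$. If $f$ has no linear term, Theorem A gives $d=a_i+a_j$. ∎

**Codimension two.** For each $I\ge2$, give $x,z,y,v,u$ the weights $1,\ I,\ 2I-1,\ 3I-2,\ 4I-3$, and consider the surface
$$xu-zv+y^2=0,\qquad yv-zu+x^{5I-3}=0 .$$
It has index $I$. Any three weights are coprime, and the surface contains no singular line of the ambient space, so it is well-formed.

At a point where the two differentials are dependent, the derivatives in $z,y,v,u$ give $(z,y,v,u)=(\lambda,\lambda^2,-2\lambda^3,2\lambda^4)\,x$ for some $\lambda$. The first equation then gives $\lambda x=0$, and the derivative in $x$ gives $x=0$. So the surface is quasi-smooth.

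Put $h=xy-z^2$. After inverting $xh$, the homogeneous coordinate ring becomes $\mathbb C[x^{\pm1},h^{\pm1},z]$. Hence $\{xh\ne0\}\cong\mathbb G_m\times\mathbb A^1$ is an anticanonical polar cylinder. The exceptional case of [KKW2] thus has an analogue in every index.
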